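\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}(\Gamma)}
\newcommand{\Bbs}{B_{\rm bs}(\Gamma_0)}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title[Infinite populations of immigrants: a short construction]
{Infinite populations of immigrants: a short construction of the
evolution of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an infinite population of point entities that arrive in
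$\R^d$ at random and are repelled by those already present. Kozitsky
proved that the hierarchy for its correlation functions has a unique
global solution for every sub-Poissonian initial state, and that this
solution describes an evolution of sub-Poissonian states. We give a
short and elementary proof. The operator of the hierarchy is
log-Lipschitz on the relevant bounded set, and adding a conditionally
Poisson configuration to a state performs one Euler step within this
set. Osgood's argument then gives existence, uniqueness, positivity and
the sub-Poissonian bound together, on any time interval. It also gives
the mesoscopic limit.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic dynamics of a large population is often studied through
its correlation functions, which obey an infinite chain of linear
equations. Two difficulties come with this description. The standard
estimates solve the chain only for a short time, and a solution need not
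be the correlation function of any probability measure. These
difficulties are linked, because the bounds that allow one to continue a
solution rely on its positivity.

Kozitsky \cite{K} overcame both for a model of immigration with
repulsion, in which a newcomer joins the configuration
$\gamma\subset\R^d$ at $x$ with intensity
\begin{equation}\label{rate}
c_\gamma(x)=b(x)\exp\Big(-\sum_{y\in\gamma}\phi(x-y)\Big).
\end{equation}
His main result \cite[Theorem 2.6]{K} provides a unique global classical
solution of the chain, consisting of correlation functions with an
explicit sub-Poissonian bound. The proof follows a scheme that is also
used for jump and migration models \cite{BK,KK}. A local solution is
built by Ovsyannikov's method in a scale of Banach spaces, cf.\ \cite{F}.
The arrival rate, the volume and the number of entities are then cut
off. The resulting finite system is treated with stochastic semigroups
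and matched with the hierarchy by the Denjoy--Carleman theorem. Finally,
the three cutoffs are removed, the solution is compared with free
immigration, and it is continued over a sequence of time intervals.

Two other approaches are known for related models. For the Glauber
dynamics, Finkelshtein, Kondratiev, Kutoviy and Zhizhina
\cite{FKKZ,FKK} approximate the evolution by a chain in discrete time.
They prove convergence by the theory of contraction semigroups, which
requires the births to be weak compared with the deaths. In the present
model there are no deaths. One can also construct the paths of spatial
birth-and-death processes \cite{GK,P}. It then remains to derive the
hierarchy, to prove differentiability in norm, and to prove uniqueness
among solutions not known to come from states.

In this work we prove Kozitsky's theorem by Euler's method. There are
three steps.
\begin{itemize}
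\item[(i)] On a ball of one Banach space, the operator of the hierarchy
has a modulus of continuity of order $r\log(1/r)$ in the norm of a
larger space. Hence approximate solutions that stay in the ball
converge, however long the time interval (Lemmas \ref{loglm} and
\ref{eulerlm}).
\item[(ii)] Adding to $\gamma$ a Poisson configuration of density
$hc_\gamma$ is an Euler step of length $h$, up to $O(h^2)$. Since
$c_\gamma\le b$, the iterates stay in such a ball (Lemma \ref{steplm}).
\item[(iii)] The iterates are correlation functions, so their limit has
the required positivity.
\end{itemize}
The step in (ii) is the birth part of the chain of \cite{FKKZ,FKK}, which
is the closest earlier work in method. What we add is the estimate in
(i) and its combination with the bound in (ii). No cutoffs, semigroups or
continuation in time are needed.

Section \ref{S2} contains the setting, the statements, and comments on
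the sources of the ideas. The main theorem is proved in subsections
\ref{ss31}--\ref{ss33}. In Section \ref{S4} the same lemmas give the
mesoscopic limit of \cite[Theorem 2.10]{K}, and extend it to all times
when the initial data are rescaled states.

\section{The Model and the Results}\label{S2}

\subsection{Preliminaries}

We use the notation of \cite{K}; see \cite{KKuna} for background. Let
$\Gamma$ be the set of locally finite subsets of $\R^d$, with the
$\sigma$-field generated by the counting maps
$\gamma\mapsto|\gamma\cap\Lambda|$. A \emph{state} is a probability
measure $\mu$ on $\Gamma$, and $\mu(F)=\int F\,d\mu$. Let $\Gamma_0$ be
the set of finite configurations, and write $\eta\Subset\gamma$ if $\eta$
is a finite subset of $\gamma$. The Lebesgue--Poisson measure $\lambda$
on $\Gamma_0$ is given by
\[
\int G\,d\lambda=G(\varnothing)+\sum_{n\ge1}\frac1{n!}
\int_{(\R^d)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
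\]
Put $e(f;\eta)=\prod_{x\in\eta}f(x)$. The definition of $\lambda$ gives
\begin{gather}
\int e(f;\eta)\lambda(d\eta)=\exp\Big(\int f(x)\,dx\Big),
\qquad f\in L^1(\R^d),\label{exp}\\
\int\sum_{\xi\subset\eta}H(\eta\setminus\xi,\xi)\,\lambda(d\eta)
=\iint H(\eta,\xi)\,\lambda(d\eta)\lambda(d\xi),\label{minlos}
\end{gather}
for nonnegative or integrable $H$; the second identity is the Minlos
lemma. Relations between functions on $\Gamma_0$ are understood
$\lambda$-almost everywhere. By \eqref{minlos}, a property holds for
almost all pairs exactly when it holds for all splittings
$(\eta\setminus\xi,\xi)$ of almost every $\eta$.

Let $\Bbs$ consist of the bounded measurable $G$ that vanish unless
$\eta\subset\Lambda$ and $|\eta|\le N$, for some compact $\Lambda$ and
some $N$. Set $(KG)(\gamma)=\sum_{\eta\Subset\gamma}G(\eta)$ and
$\pair{G}{k}=\int Gk\,d\lambda$. A function $k_\mu\ge0$ is the
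\emph{correlation function} of a finite measure $\mu$ on $\Gamma$ if
\begin{equation}\label{corr}
\mu(KG)=\pair{G}{k_\mu},\qquad G\in\Bbs.
\end{equation}
By monotone convergence, \eqref{corr} extends to all measurable $G\ge0$,
and hence to all $G$ with $Gk_\mu$ integrable. Together with
\eqref{minlos} it gives
\begin{equation}\label{corr2}
\int\sum_{\eta\Subset\gamma}\ \sum_{\zeta\Subset\gamma\setminus\eta}
H(\eta,\zeta)\,\mu(d\gamma)
=\iint H(\eta,\zeta)k_\mu(\eta\cup\zeta)\,\lambda(d\eta)\lambda(d\zeta)
\end{equation}
whenever the right-hand side converges absolutely. The Poisson state
with a bounded density $\varrho$ has correlation function
$e(\varrho;\cdot)$, see \cite[Chapter 4]{LP}.

For $\vartheta\in\R$, let $\K_\vartheta$ be the Banach space with norm
\[
\|k\|_\vartheta=\esssup_{\eta\in\Gamma_0}e^{-\vartheta|\eta|}|k(\eta)|.
\]
The set $\Pexp$ of \emph{sub-Poissonian} states consists of the states
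whose correlation function lies in some $\K_\vartheta$. Let
$\K^\star_\vartheta$ be the set of $k\in\K_\vartheta$ such that
$k(\varnothing)=1$ and $\pair{G}{k}\ge0$ for all $G\in\Bbs$ with
$KG\ge0$, and let $\K^\star=\bigcup_\vartheta\K^\star_\vartheta$. It does
not matter whether $KG\ge0$ is required on $\Gamma$ or on $\Gamma_0$,
since $(KG)(\gamma)=(KG)(\gamma\cap\Lambda)$. The set
$\K^\star_\vartheta$ is closed in $\K_\vartheta$, and by \eqref{corr} it
contains every correlation function of a state that lies in
$\K_\vartheta$.

\subsection{The model}

With $c_\gamma$ as in \eqref{rate}, the Kolmogorov operator is
\[
(LF)(\gamma)=\int_{\R^d}c_\gamma(x)\,[F(\gamma\cup x)-F(\gamma)]\,dx .
\]
We write $x$ for the singleton $\{x\}$. The following is assumed
throughout.

\begin{assumption}
The functions $b$ and $\phi$ are measurable, $0\le b\le\bar b$ and
$0\le\phi\le\bar\phi$ for positive constants $\bar b$, $\bar\phi$, and
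$\langle\phi\rangle:=\int\phi(x)\,dx<\infty$.
\end{assumption}

\subsection{Evolution of correlation functions}

For $\xi\in\Gamma_0$, put $\tau_\xi(y)=\prod_{x\in\xi}e^{-\phi(x-y)}$.
Then $0\le1-\tau_\xi\le\sum_{x\in\xi}\phi(x-\cdot)$, so $1-\tau_\xi$ is
integrable. For $k\in\K_\vartheta$ we may therefore define
\begin{equation}\label{A}
(A_\xi k)(\eta)=e(b;\xi)\,e(\tau_\xi;\eta)
\int e(\tau_\xi-1;\zeta)\,k(\eta\cup\zeta)\,\lambda(d\zeta),
\end{equation}
which is jointly measurable in $(\eta,\xi)$. Note that
$A_\varnothing k=k$. The hierarchy studied in \cite{K} is
\begin{equation}\label{cauchy}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad
(L^\Delta k)(\eta):=\sum_{x\in\eta}(A_xk)(\eta\setminus x).
\end{equation}
By \eqref{exp}, for $|\eta|=n$ we have
\begin{equation}\label{basic}
|(L^\Delta k)(\eta)|\le\beta(\vartheta)\,n\,e^{\vartheta(n-1)}
\|k\|_\vartheta,\qquad
\beta(\vartheta):=\bar b\exp\big(\langle\phi\rangle e^\vartheta\big).
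\end{equation}
The domain of $L^\Delta$ in $\K_\vartheta$ is taken to be
$\mathcal D_\vartheta=\{k:(1+|\cdot|)k\in\K_\vartheta\}$. It contains
$\K_{\vartheta''}$ for every $\vartheta''<\vartheta$.

\begin{definition}
A classical solution in $\K_\vartheta$ on $[0,T)$ is a map
$t\mapsto k_t\in\mathcal D_\vartheta$ which, in the norm of
$\K_\vartheta$, is continuous on $[0,T)$, is continuously differentiable
on $(0,T)$, and satisfies \eqref{cauchy} there.
\end{definition}

\subsection{The results}

Given $\vartheta_0\in\R$, we write
$\vartheta_t=\log(e^{\vartheta_0}+\bar bt)$.

\subsubsection{The evolution of states}

The next two statements contain Theorem 2.6 and Corollary 2.7 of
\cite{K}.

\begin{theorem}\label{main}
Let $\mu_0\in\Pexp$, $k_{\mu_0}\in\K_{\vartheta_0}$ and
$M=\|k_{\mu_0}\|_{\vartheta_0}$. There is exactly one map
$[0,\infty)\ni t\mapsto k_t\in\K^\star$ with $k_0=k_{\mu_0}$ and the
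following properties.
\begin{itemize}
\item[(i)] For all $t\ge0$, we have
$0\le k_t(\eta)\le Me^{\vartheta_t|\eta|}$, so that
$k_t\in\K^\star_{\vartheta_t}$.
\item[(ii)] For every $T>0$, the map
$[0,T)\ni t\mapsto k_t\in\K_{\vartheta_t}\subset\mathcal D_{\vartheta_T}$
is continuously differentiable in $\K_{\vartheta_T}$ and satisfies
\eqref{cauchy}.
\end{itemize}
Moreover, every classical solution with initial value $k_{\mu_0}$, in any
$\K_\vartheta$, coincides with this map on its interval of definition.
\end{theorem}

In \cite{K} the bound in (i) is written without $M$. This corresponds to
choosing $\vartheta_0$ so that $k_{\mu_0}(\eta)\le e^{\vartheta_0|\eta|}$,
that is, $M=1$. Such a choice is always possible, and letting $t\to0$
shows that the bound without $M$ requires it.

\begin{corollary}\label{states}
Each $k_t$ is the correlation function of a unique $\mu_t\in\Pexp$. Let
$\theta:\R^d\to(-1,0]$ be continuous with compact support, and let
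$F^\theta(\gamma)=\prod_{x\in\gamma}(1+\theta(x))$. Then
$\mu_t(F^\theta)=\pair{e(\theta;\cdot)}{k_t}$ and
\[
\frac{d}{dt}\mu_t(F^\theta)=\pair{e(\theta;\cdot)}{L^\Delta k_t}
=\mu_t(LF^\theta).
\]
\end{corollary}

\subsubsection{The mesoscopic evolution}

Let $\varrho_0\ge0$ satisfy $e(\varrho_0;\cdot)\in\K_{\vartheta_0}$, that
is, $\varrho_0\le e^{\vartheta_0}$. The kinetic equation
\begin{equation}\label{kinetic}
\frac{d}{dt}\varrho_t=b\exp(-\phi*\varrho_t)
\end{equation}
has a unique global solution in $L^\infty(\R^d)$, and
$0\le\varrho_t\le e^{\vartheta_t}$. Indeed, the map
$\varrho\mapsto b\exp(-\phi*|\varrho|)$ is globally Lipschitz and its
values lie between $0$ and $\bar b$.

For $\varepsilon\in(0,1]$, put
$\phi_\varepsilon=(1-e^{-\varepsilon\phi})/\varepsilon$. The rescaled
operator of \cite[Section 4.2]{K} is
\begin{multline}\label{Leps}
(L^{\varepsilon,\Delta}q)(\eta)=\sum_{x\in\eta}b(x)\,
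e\big(e^{-\varepsilon\phi(x-\cdot)};\eta\setminus x\big)\\
\times\int e\big(-\phi_\varepsilon(x-\cdot);\zeta\big)\,
q\big((\eta\setminus x)\cup\zeta\big)\,\lambda(d\zeta).
\end{multline}

\begin{theorem}\label{meso}
Let $q_{0,\varepsilon}\in\K_{\vartheta_0}$ for $\varepsilon\in(0,1]$, and
let $\|q_{0,\varepsilon}-e(\varrho_0;\cdot)\|_{\vartheta_0}\to0$ as
$\varepsilon\to0$.
\begin{itemize}
\item[(a)] There are $T>0$ and $\vartheta'>\vartheta_0$ such that each
equation
$\frac{d}{dt}q_{t,\varepsilon}=L^{\varepsilon,\Delta}q_{t,\varepsilon}$
has a unique solution in $C^1([0,T];\K_{\vartheta'})$ with initial value
$q_{0,\varepsilon}$, and
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\ \sup_{t\in[0,T]}
\|q_{t,\varepsilon}-e(\varrho_t;\cdot)\|_{\vartheta'}=0 .
\end{equation}
\item[(b)] If each $\varepsilon^{-|\eta|}q_{0,\varepsilon}(\eta)$ is the
correlation function of a state, then (a) holds for every $T>0$ and every
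$\vartheta'>\vartheta_T$.
\end{itemize}
\end{theorem}

If $q_{0,1}=k_{\mu_0}$, then $q_{t,1}=k_t$ by uniqueness. Thus part (a)
gives \cite[Theorem 2.10]{K}.

\subsection{Comments}

\subsubsection{Theorem \ref{main}}

Formula \eqref{step} below and its consistency with the hierarchy appear,
with additional death terms, in \cite{FKKZ,FKK}. There the integral in
\eqref{A} is bounded in absolute value. This costs an exponential factor
for each new entity and leads to the smallness condition. We apply the
step only to states, for which \eqref{dom} removes that factor. For a
singleton $\xi$ and the cut-off system, this inequality is
\cite[Lemma 3.7]{K}.

Lemma \ref{eulerlm} is the classical argument of Osgood \cite{O}, and we
include its proof. Trading a loss of regularity for a logarithm by means
of an a priori bound is familiar from the work of Yudovich \cite{Y}.
Keeping a solution in a closed set by approximate Euler steps goes back
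to Nagumo \cite{N}. We have not found the estimate of Lemma \ref{loglm}
in the literature on these hierarchies.

\subsubsection{Corollary \ref{states}}

In \cite{K} the states are obtained from $k_t\in\K^\star$ through the
solution of the moment problem in \cite{KKuna}. Our approximations are
already states, so the usual inclusion--exclusion formula for local
densities is enough.

\subsubsection{Theorem \ref{meso}}

Part (b) applies, for example, to Poisson initial states of density
$\varrho_0/\varepsilon$. The remaining results of \cite{K}, on the growth
of the mean number of entities and on two-sided bounds for $\varrho_t$,
have short proofs there and are not revisited.

\section{The Evolution of States}\label{S3}

\subsection{Arbitrary time horizon}\label{ss31}

In this subsection, $S>0$, $M>0$ and $\vartheta<\vartheta'$ are
arbitrary. Limits, derivatives and Riemann integrals are taken in
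$\K_{\vartheta'}$, and $\|\cdot\|$ means $\|\cdot\|_{\vartheta'}$. The
set
\[
X=\{u:\|u\|_\vartheta\le M\}
\]
is closed in $\K_{\vartheta'}$. Put $\omega(0)=0$ and
\[
\omega(r)=Cr\log\Big(1+\frac{2M}{r}\Big)\quad(r>0),\qquad
C=\frac{\beta(\vartheta')e^{-\vartheta}}{\vartheta'-\vartheta}.
\]
The function $\omega$ is continuous, increasing and bounded by $2CM$,
and $\int_0^1dr/\omega(r)=\infty$.

\begin{lemma}\label{loglm}
For $u,v\in X$, we have $\|L^\Delta u-L^\Delta v\|\le\omega(\|u-v\|)$. In
particular, $\|L^\Delta u\|\le2CM$.
\end{lemma}

\begin{proof}
Let $w=u-v\ne0$ and $n=|\eta|$. Use \eqref{basic} once with $\vartheta'$
and once with $\vartheta$ to get
\[
e^{-\vartheta'n}|(L^\Delta w)(\eta)|
\le\beta(\vartheta')e^{-\vartheta}\,nm,\qquad
m:=\min\big\{\|w\|,\ 2Me^{-(\vartheta'-\vartheta)n}\big\}.
\]
Since $(\vartheta'-\vartheta)n\le\log(2M/m)$, the right-hand side is at
most $\omega(m)\le\omega(\|w\|)$.
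\end{proof}

Fix $k_0\in X$. For $\delta>0$, a \emph{$\delta$-solution} is a map
$u:[0,S]\to X$, either continuous or a step function, such that
\[
\Big\|u_t-k_0-\int_0^tL^\Delta u_s\,ds\Big\|\le\delta,\qquad t\in[0,S].
\]

\begin{lemma}\label{eulerlm}
{\rm(a)} Any two $\delta$-solutions satisfy
$\sup_t\|u_t-v_t\|\le\sigma(\delta)$, where the function $\sigma$ depends
only on $\omega$ and $S$, and $\sigma(\delta)\to0$ as $\delta\to0$.

{\rm(b)} Suppose that for every $h>0$ there are $k^{h,j}\in X$,
$0\le j\le S/h$, with $k^{h,0}=k_0$ and
\begin{equation}\label{consistent}
\|k^{h,j+1}-k^{h,j}-hL^\Delta k^{h,j}\|\le Dh^2,\qquad (j+1)h\le S,
\end{equation}
for a constant $D$. Then $k^{h,\lfloor t/h\rfloor}$ converges as $h\to0$,
uniformly on $[0,S]$, to a continuously differentiable solution
$k_t\in X$ of \eqref{cauchy} with initial value $k_0$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{loglm},
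\[
\|u_t-v_t\|\le Y(t):=2\delta+\int_0^t\omega(\|u_s-v_s\|)\,ds .
\]
Thus $Y'\le\omega(Y)$ except at finitely many points, and so
$\int_{2\delta}^{Y(S)}dr/\omega(r)\le S$. Define $\sigma(\delta)$ by
$\int_{2\delta}^{\sigma(\delta)}dr/\omega(r)=S$. Then
$Y\le\sigma(\delta)$, and $\sigma(\delta)\to0$ because the integral
diverges at zero.

(b) Put $u^h_t=k^{h,j}$ with $j=\lfloor t/h\rfloor$. Then
\[
u^h_t-k_0-\int_0^tL^\Delta u^h_s\,ds
=\sum_{i<j}\big(k^{h,i+1}-k^{h,i}-hL^\Delta k^{h,i}\big)
-(t-jh)L^\Delta k^{h,j},
\]
so $u^h$ is a $\delta$-solution with $\delta=(DS+2CM)h$. By (a), $u^h_t$
is uniformly Cauchy as $h\to0$. Let $k_t\in X$ be its limit. By Lemma
\ref{loglm}, $L^\Delta u^h_t\to L^\Delta k_t$ uniformly, and hence
$k_t=k_0+\int_0^tL^\Delta k_s\,ds$. The integrand is bounded, so $k_t$ is
continuous. Then the integrand is continuous, so $k_t$ is continuously
differentiable.
\end{proof}

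\subsection{One step of the dynamics}\label{ss32}

\begin{lemma}\label{steplm}
Let $\mu$ be a state with correlation function $k(\eta)\le Mz^{|\eta|}$,
where $z>0$, and let $h>0$. There is a state whose correlation function
$k'$ satisfies, with $n=|\eta|$,
\begin{gather}
0\le k'(\eta)\le M(z+\bar bh)^n,\label{stepbound}\\
0\le(k'-k-hL^\Delta k)(\eta)
\le M\binom n2(\bar bh)^2(z+\bar bh)^{n-2}.\label{steperror}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\xi\in\Gamma_0$. We first show that $A_\xi k$ is the correlation
function of the measure $e(c_\gamma;\xi)\mu(d\gamma)$. The sum
$\sum_{y\in\gamma}(1-\tau_\xi(y))$ has finite mean, so it is finite for
$\mu$-almost all $\gamma$. For such $\gamma$ and any $\eta\Subset\gamma$,
expanding the product over $\gamma\setminus\eta$ gives
\[
e(c_\gamma;\xi)=e(b;\xi)\prod_{y\in\gamma}\tau_\xi(y)
=e(b;\xi)\,e(\tau_\xi;\eta)
\sum_{\zeta\Subset\gamma\setminus\eta}e(\tau_\xi-1;\zeta).
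\]
Multiply by $G(\eta)$, where $G\in\Bbs$, sum over $\eta\Subset\gamma$,
and apply \eqref{corr2}. Absolute convergence follows from \eqref{exp}.
The result is
\begin{equation}\label{tilt}
\int e(c_\gamma;\xi)\,(KG)(\gamma)\,\mu(d\gamma)=\pair{G}{A_\xi k}.
\end{equation}
Since $0\le c_\gamma\le\bar b$, comparing \eqref{tilt} with \eqref{corr}
for $G\ge0$ shows that
\begin{equation}\label{dom}
0\le A_\xi k\le\bar b^{|\xi|}k .
\end{equation}
By monotone convergence, \eqref{tilt} holds for all measurable $G\ge0$.

Now let $\gamma$ have law $\mu$. Take an independent Poisson process
$\Pi$ of unit density on $\R^d\times[0,h\bar b]$, and put
$\gamma'=\{x:(x,s)\in\Pi\text{ for some }s\le hc_\gamma(x)\}$. Given
$\gamma$, the configuration $\gamma'$ is Poisson with density
$hc_\gamma$. In particular, it is almost surely locally finite and
disjoint from $\gamma$. For $G\ge0$, average first over $\gamma'$, and
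then over $\gamma$ using \eqref{tilt}:
\begin{align*}
\mathbb E\,(KG)(\gamma\cup\gamma')
&=\mathbb E\sum_{\xi\Subset\gamma'}\sum_{\eta\Subset\gamma}
G(\eta\cup\xi)
=\mathbb E\int h^{|\xi|}e(c_\gamma;\xi)
\sum_{\eta\Subset\gamma}G(\eta\cup\xi)\,\lambda(d\xi)\\
&=\iint G(\eta\cup\xi)\,h^{|\xi|}(A_\xi k)(\eta)\,
\lambda(d\eta)\lambda(d\xi).
\end{align*}
By \eqref{minlos}, the law of $\gamma\cup\gamma'$ has the correlation
function
\begin{equation}\label{step}
k'(\eta)=\sum_{\xi\subset\eta}h^{|\xi|}(A_\xi k)(\eta\setminus\xi).
\end{equation}
By \eqref{dom}, the terms with $|\xi|=m$ are nonnegative and their sum is
at most $M\binom nm(\bar bh)^mz^{n-m}$. Summing over $m$ gives
\eqref{stepbound}. The terms with $m=0$ and $m=1$ add up to
$k+hL^\Delta k$. Summing over $m\ge2$ and using
$\binom nm\le\binom n2\binom{n-2}{m-2}$ gives \eqref{steperror}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{ss33}

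Fix $0<S<T$, and take $\vartheta=\vartheta_S$, $\vartheta'=\vartheta_T$
and $M=\|k_{\mu_0}\|_{\vartheta_0}$ in subsection \ref{ss31}. For $h>0$,
apply Lemma \ref{steplm} repeatedly, starting from $\mu_0$. This gives
states $\mu^{h,j}$ whose correlation functions satisfy
\begin{equation}\label{iterates}
0\le k^{h,j}(\eta)\le M(e^{\vartheta_0}+\bar bjh)^{|\eta|}.
\end{equation}
Thus $k^{h,j}\in X\cap\K^\star_{\vartheta_T}$ for $jh\le S$. By
\eqref{steperror}, condition \eqref{consistent} holds with
\[
D=M\bar b^2\sup_n\binom n2e^{\vartheta_S(n-2)-\vartheta_Tn}<\infty .
\]
Lemma \ref{eulerlm}(b) gives a solution
$k_t=\lim_{h\to0}k^{h,\lfloor t/h\rfloor}$ in
$C^1([0,S];\K_{\vartheta_T})$. It lies in the closed set
$\K^\star_{\vartheta_T}$, and \eqref{iterates} yields the bound in (i).

For uniqueness, take two classical solutions with the same initial value,
possibly in different spaces. On a compact interval $[0,S]$ where both
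are defined, they are continuous, and hence bounded, in a common
$\K_\vartheta$. With $\vartheta'=\vartheta+1$ and $M$ large enough, both
are $\delta$-solutions for every $\delta>0$. They coincide by Lemma
\ref{eulerlm}(a).

In particular, the solutions obtained for different pairs $S<T$ agree.
They define one map on $[0,\infty)$, which has all the stated properties.
\qed

\subsection{The proof of Corollary \ref{states}}

For a bounded Borel set $\Lambda$ of volume $|\Lambda|$, let
$\Gamma_\Lambda$ be the set of configurations contained in $\Lambda$. For
$u\in\K_\vartheta$ and $\eta\in\Gamma_\Lambda$, put
\[
(R_\Lambda u)(\eta)=\int_{\Gamma_\Lambda}(-1)^{|\zeta|}
u(\eta\cup\zeta)\,\lambda(d\zeta).
\]
By \eqref{exp},
\begin{equation}\label{Rbound}
|(R_\Lambda u)(\eta)|\le\|u\|_\vartheta\,e^{\vartheta|\eta|}
\exp\big(e^\vartheta|\Lambda|\big).
\end{equation}
Let $\mu\in\Pexp$ and let $F$ be bounded and measurable. In
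\eqref{corr2}, take $H(\eta,\zeta)=F(\eta)(-1)^{|\zeta|}$ for
$\eta,\zeta\subset\Lambda$, and $H=0$ otherwise. The inner sum vanishes
unless $\eta=\gamma\cap\Lambda$. Hence $R_\Lambda k_\mu$ is the
$\lambda$-density of the law of $\gamma\cap\Lambda$. In particular,
$k_\mu$ determines $\mu$.

By \eqref{Rbound}, these densities for the states
$\mu^{h,\lfloor t/h\rfloor}$ converge to $R_\Lambda k_t$ in
$L^1(\Gamma_\Lambda,2^{|\eta|}\lambda(d\eta))$. The limits therefore
define a consistent family of probability measures. Write $\Gamma$ as the
product of the standard Borel spaces $\Gamma_Q$ over a tiling by
half-open cubes $Q$. Kolmogorov's extension theorem gives a state $\mu_t$
with these projections. For $G\in\Bbs$, the function $KG$ depends only on
some $\gamma\cap\Lambda$ and is bounded in modulus by
$2^{|\gamma\cap\Lambda|}\sup|G|$. So \eqref{corr} passes to the limit,
and $k_{\mu_t}=k_t$.

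Finally, $F^\theta=Ke(\theta;\cdot)$, and pairing with $e(\theta;\cdot)$
is a bounded functional on every $\K_\vartheta$. Thus Theorem
\ref{main}(ii) gives the first expression for the derivative. The second
follows from \eqref{tilt} and \eqref{minlos}, since
$(LF^\theta)(\gamma)=F^\theta(\gamma)\int\theta(x)c_\gamma(x)\,dx$ and so
\[
\mu_t(LF^\theta)=\int\theta(x)\pair{e(\theta;\cdot)}{A_xk_t}\,dx
=\pair{e(\theta;\cdot)}{L^\Delta k_t}.
\]
This proves the corollary. \qed

\section{The Mesoscopic Evolution}\label{S4}

Since $0\le\phi_\varepsilon\le\phi$, the operator
$L^{\varepsilon,\Delta}$ satisfies \eqref{basic} with the same $\beta$.
Subsection \ref{ss31} used only linearity and \eqref{basic}. It therefore
applies to $L^{\varepsilon,\Delta}$, with $\omega$ and $\sigma$
independent of $\varepsilon$. In particular, uniqueness follows as in
subsection \ref{ss33}.

\subsection{The rescaled evolution}

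Put $M_\varepsilon=\|q_{0,\varepsilon}\|_{\vartheta_0}$. We find $T$ and
$\vartheta\ge\vartheta_T$, independent of $\varepsilon$, and solutions
$q_{t,\varepsilon}$ that belong to $C^1([0,T];\K_{\vartheta'})$ for all
$\vartheta'>\vartheta$ and satisfy
\begin{equation}\label{qbound}
\|q_{t,\varepsilon}\|_\vartheta\le M_\varepsilon,\qquad t\in[0,T].
\end{equation}

In case (a), take $\vartheta=\vartheta_0+1$, $\beta=\beta(\vartheta)$ and
$T=(e^\vartheta-e^{\vartheta_0})/\beta$. Then $\vartheta\ge\vartheta_T$,
because $\beta\ge\bar b$. By \eqref{basic}, the inequality
$z^n+h\beta nz^{n-1}\le(z+h\beta)^n$ and induction on $j$,
\[
\big|\big((1+hL^{\varepsilon,\Delta})^jq_{0,\varepsilon}\big)(\eta)\big|
\le M_\varepsilon(e^{\vartheta_0}+jh\beta)^{|\eta|}
\le M_\varepsilon e^{\vartheta|\eta|},\qquad jh\le T.
\]
Lemma \ref{eulerlm}(b), with $S=T$ and $D=0$, gives the solution.

In case (b), let $T$ be arbitrary and $\vartheta=\vartheta_T$. Apply
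Theorem \ref{main} to the model with parameters $b/\varepsilon$ and
$\varepsilon\phi$, and to the initial correlation function
$\varepsilon^{-|\eta|}q_{0,\varepsilon}(\eta)$. The resulting solution
satisfies
$0\le k^\varepsilon_t(\eta)\le
M_\varepsilon(e^{\vartheta_t}/\varepsilon)^{|\eta|}$. Comparing
\eqref{A} and \eqref{cauchy} with \eqref{Leps} shows that
$q_{t,\varepsilon}(\eta)=\varepsilon^{|\eta|}k^\varepsilon_t(\eta)$ is
the required solution.

\subsection{The proof of Theorem \ref{meso}}

Fix $\vartheta'>\vartheta$, and put $p_t=e(\varrho_t;\cdot)$ for
$t\le T$. Then $\|p_t\|_\vartheta\le1$. With $n=|\eta|$, we also have
$|p_t(\eta)-p_s(\eta)|\le\bar bne^{\vartheta(n-1)}|t-s|$, so $p_t$ is
continuous in $\K_{\vartheta'}$. By \eqref{kinetic} and \eqref{exp},
\begin{align*}
\frac{d}{dt}p_t(\eta)&=\sum_{x\in\eta}b(x)p_t(\eta\setminus x)
\exp\big(-(\phi*\varrho_t)(x)\big),\\
(L^{\varepsilon,\Delta}p_t)(\eta)&=\sum_{x\in\eta}b(x)p_t(\eta\setminus x)
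\exp\Big(-(\phi_\varepsilon*\varrho_t)(x)
-\varepsilon\sum_{y\in\eta\setminus x}\phi(x-y)\Big).
\end{align*}
Since $0\le\phi-\phi_\varepsilon\le\varepsilon\bar\phi\phi$, these two
expressions differ by at most
\[
\varepsilon\bar\phi\,\bar b\,n\big(\langle\phi\rangle e^\vartheta+n\big)
e^{\vartheta(n-1)}\le\varepsilon C'e^{\vartheta'n},
\]
where $C'$ does not depend on $n$, $t$ or $\varepsilon$.

For small $\varepsilon$ we have $M_\varepsilon\le2$. Use subsection
\ref{ss31} for $L^{\varepsilon,\Delta}$, with $M=2$, $S=T$ and
$k_0=q_{0,\varepsilon}$. Integrating the last estimate in time shows that
$p_t$ is a $\delta_\varepsilon$-solution, where
\[
\delta_\varepsilon=\|q_{0,\varepsilon}-p_0\|_{\vartheta_0}
+\varepsilon C'T\to0 .
\]
By \eqref{qbound}, so is $q_{t,\varepsilon}$. Lemma \ref{eulerlm}(a)
gives
$\sup_{t\le T}\|q_{t,\varepsilon}-p_t\|_{\vartheta'}
\le\sigma(\delta_\varepsilon)\to0$, which is \eqref{limit}. \qed

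\begin{thebibliography}{99}

\bibitem{BK} J. Bara\'nska and Yu. Kozitsky, The global evolution of
states of a continuum Kawasaki model with repulsion, arXiv:1603.08234.

\bibitem{F} D. Finkelshtein, Around Ovsyannikov's method,
arXiv:1412.8628.

\bibitem{FKK} D. Finkelshtein, Yu. Kondratiev and O. Kutoviy, Correlation
functions evolution for the Glauber dynamics in continuum,
arXiv:1107.3487.

\bibitem{FKKZ} D. Finkelshtein, Yu. Kondratiev, O. Kutoviy and
E. Zhizhina, An approximative approach to construction of the Glauber
dynamics in continuum, arXiv:0910.4241.

\bibitem{GK} N. L. Garcia and T. G. Kurtz, Spatial birth and death
processes as solutions of stochastic equations, \emph{ALEA} \textbf{1}
(2006), 281--303; arXiv:math/0605620.

\bibitem{KK} Yu. Kondratiev and Yu. Kozitsky, Evolution of states in a
continuum migration model, arXiv:1607.05871.

\bibitem{KKuna} Yu. Kondratiev and T. Kuna, Harmonic analysis on
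configuration space. I. General theory, \emph{Infin. Dimens. Anal.
Quantum Probab. Relat. Top.} \textbf{5} (2002), 201--233.

\bibitem{K} Yu. Kozitsky, Evolution of infinite populations of
immigrants: micro- and mesoscopic description, arXiv:1808.03789.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson
Process}, Cambridge University Press, 2017.

\bibitem{N} M. Nagumo, \"Uber die Lage der Integralkurven gew\"ohnlicher
Differentialgleichungen, \emph{Proc. Phys.-Math. Soc. Japan} (3)
\textbf{24} (1942), 551--559.

\bibitem{O} W. F. Osgood, Beweis der Existenz einer L\"osung der
Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der
Cauchy--Lipschitz'schen Bedingung, \emph{Monatsh. Math. Phys.}
\textbf{9} (1898), 331--345.

\bibitem{P} M. D. Penrose, Existence and spatial limit theorems for
lattice and continuum particle systems, \emph{Probab. Surv.} \textbf{5}
(2008), 1--36; arXiv:math/0703072.

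\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal
incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} \textbf{3}
(1963), 1032--1066.

\end{thebibliography}

\end{document}
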